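\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A simple proof of the Remez inequality\\ for the hyperbolic cross polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Temlyakov--Tikhonov Remez inequality for the hyperbolic cross
from the formula for the Fej\'er kernel, by a short induction on the dimension.
The argument also removes the logarithmic factor from the condition on the
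exceptional set.
\end{abstract}

\section{Introduction}

A polynomial that is small outside a set of small measure cannot be very large
on that set. Quantitative forms of this principle are named after Remez, who
found the sharp one for algebraic polynomials on an interval \cite{Re}.

For a trigonometric polynomial of degree $m$, removing a set of measure at most
$c/m$ changes the uniform norm by a bounded factor only; see Erd\'elyi
\cite{Er} and, for the exact constant, Tikhonov and Yuditskii \cite{TY}. For
polynomials of degree $m_j$ in the $j$th variable the same is true with
$c/(m_1\cdots m_d)$ in place of $c/m$, see \cite{NT}.

This note is concerned with the spaces
$$
\Tr_d(N):=\Big\{\sum_{\bar k_1\cdots\bar k_d\le N}c_\bk e^{i(\bk,\bx)}:\
c_\bk\in\mathbb C\Big\},\qquad \bar k:=\max(1,|k|).
$$
Here $N>0$ is real, so that $\Tr_d(N)=\{0\}$ for $N<1$.

\begin{Definition}
We denote by $R(N,b)$ the least number $R$ such that
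$$
\|f\|_\infty\le R\sup_{\T^d\setminus B}|f|
$$
for all $f\in\Tr_d(N)$ and all measurable $B\subset\T^d$ with $|B|\le b$.
\end{Definition}

The main theorem of Temlyakov and Tikhonov \cite[Theorem 3.1]{TT} states that,
for $N\ge2$,
\begin{equation}\label{TT}
R(N,b)\le C_1(d)(\log N)^{d-1}\qquad\text{if}\qquad
b\le\big(C_2(d)N(\log N)^{d-1}\big)^{-1}.
\end{equation}
They give two proofs. The first rests on the $L_1$ and $L_\infty$ estimates for
the de la Vall\'ee Poussin kernel of the hyperbolic cross, which are quoted from
\cite{Tmon}. The second rests on a sparse grid sampling operator and on the
fact that discretization implies the Remez inequality \cite[Theorem 2.1]{TT}.
The second route was pursued in \cite{DPTT, KT}, and recently by Dai and Prymak
\cite{DP}. They use stable sampling operators and Smolyak's combination
identity, and their Theorem 1.1 with $\varepsilon\asymp1/\log N$ yields
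\eqref{TT} again. For $d=2$ and spectrum in one hyperbolic layer, a separate
construction with Riesz products allows $b\asymp(N\sqrt{\log N})^{-1}$, see
\cite[Subsection 3.2]{TT}.

Our purpose is to prove \eqref{TT} using only the Fej\'er kernel in one
variable. The proof needs no multivariate kernel, no sums over multi-indices,
no count of lattice points and no sampling grid, and it quotes no estimate. It
is contained in Section 2 and Subsection 3.1. It gives more than \eqref{TT}
(see Theorem \ref{main}):
$$
R(N,b)\le 6(15\log N)^{d-1}\qquad\text{if}\qquad b\le(2\cdot30^dN)^{-1}.
$$
In particular, the Riesz products are not needed either.

There are two observations behind the proof. First, a bound for $\|f\|_\infty$
in terms of an arbitrary splitting $f=g+h$, with $g$ measured in $L_\infty$ and
$h$ in $L_1$, passes directly from $d-1$ to $d$ variables. Second, the
normalized Fej\'er kernels $F_m/m$ decrease pointwise when $m$ is doubled, so
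the sum over scales that would cost a logarithm telescopes.

Several ingredients are borrowed. The last step, in which the contribution of
$B$ is absorbed into the left-hand side, is the one used in \cite{TT}.
Decompositions into differences of univariate operators go back to Smolyak
\cite{Sm} and are used throughout \cite{Tmon}. The idea of lowering the uniform
norm of a kernel by changing its coefficients outside the spectrum also comes
from \cite{Tmon}; it appears in \cite[Subsection 3.2]{TT} as well. The case
$g=0$ of Proposition \ref{split} is Temlyakov's Nikol'skii inequality
$\|f\|_\infty\le C(d)N\|f\|_1$ \cite[Chapter 1]{Tmon}.

Subsections 3.2 and 3.3 are complements and play no part in the proof of
\eqref{TT}. In the first we use coarser scales, as in \cite{DP}, and an explicit
example. For $d\ge2$, fixed $A,\varepsilon>0$ and large $N$ we obtain (see
Theorem \ref{sharp})
\begin{equation}\label{orders}
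R\Big(N,\frac1{N(\log N)^A}\Big)\asymp\Big(\frac{\log N}{\log\log N}\Big)^{d-1},
\qquad R(N,N^{-1-\varepsilon})\asymp\Big(1+\frac1\varepsilon\Big)^{d-1}.
\end{equation}
The constants depend on $d$ and $A$ in the first relation, and on $d$ alone in
the second. The first relation refines \cite[Proposition 3.1]{TT}. The second
concerns the open problem of \cite{TT}: it shows that $R(N,b(N))$ stays bounded
as $N\to\infty$ if and only if $b(N)=O(N^{-1-\varepsilon})$ for some
$\varepsilon>0$. The upper bound in the second relation, and in the first for
$A>d-1$, already follows from \cite{DP}. In Subsection 3.3 we recover the $L_q$
Remez inequality of \cite{TT}. One range is not settled here.

\medskip
{\bf Open problem.} For $d\ge2$ and small fixed $c>0$, the order of $R(N,c/N)$
lies between $(\log N/\log\log N)^{d-1}$ and $(\log N)^{d-1}$. Determine it.
\medskip

All integrals, norms and convolutions refer to the normalized Lebesgue measure,
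and logarithms are to base $2$. We write $X\ll Y$ for $X\le CY$, where $C$
depends only on $d$ unless we say otherwise, and $X\asymp Y$ if also $Y\ll X$.

\section{Some univariate kernels}

For a positive integer $m$ let
$$
F_m(x):=\sum_{|k|\le m}\Big(1-\frac{|k|}m\Big)e^{ikx}
=\frac{\sin^2(mx/2)}{m\sin^2(x/2)},\qquad 0\le F_m\le m,
$$
be the Fej\'er kernel. We repeat the construction of de la Vall\'ee Poussin,
starting from a slightly different kernel:
$$
G_m:=2F_m-F_{2m},\qquad K_m:=2G_{2m}-G_m.
$$

\begin{Lemma}\label{kernel}
We have $\widehat K_m(k)=1$ for $|k|\le m$, and
$$
\|K_m\|_1\le3,\qquad \|K_m\|_\infty\le10m,\qquad
\sum_{s\ge0}2^{-s}|K_{2^s}(x)|\le10\quad\text{for all }x.
$$
\end{Lemma}

\begin{proof}
For $|k|\le m$ we have $\widehat G_m(k)=1-3|k|/(2m)$, whence
$\widehat K_m(k)=1$. Since $F_{2m}(x)=2\cos^2(mx/2)F_m(x)$, we have
$0\le G_m\le2m$, and so $\|G_m\|_1=\widehat G_m(0)=1$. Moreover,
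$$
\sum_{s\ge0}2^{-s}G_{2^s}
=2\sum_{s\ge0}\Big(\frac{F_{2^s}}{2^s}-\frac{F_{2^{s+1}}}{2^{s+1}}\Big)\le2F_1=2.
$$
The three bounds now follow from $|K_m|\le2G_{2m}+G_m$.
\end{proof}

Put $A_0:=K_1$, $m_0:=1$, and $A_s:=K_{2^s}-K_{2^{s-1}}$, $m_s:=2^{s-1}$ for
$s\ge1$. By Lemma \ref{kernel} and the triangle inequality,
\begin{equation}\label{A}
\widehat A_s(k)=0\ \text{ if }\ \bar k<m_s,\qquad
\sum_{s=0}^n\|A_s\|_1\le6n+3,\qquad
\sum_{s=0}^n\frac{|A_s(x)|}{m_s}\le30.
\end{equation}

\section{Inequalities for the hyperbolic cross}

\subsection{Remez inequality in the uniform norm}

\begin{Proposition}\label{split}
Let $n\ge0$ be an integer and $0<N\le2^n$. If $f\in\Tr_d(N)$ and $f=g+h$ almost
everywhere, with $g\in L_\infty$ and $h\in L_1$, then
\begin{equation}\label{gh}
\|f\|_\infty\le3(6n+3)^{d-1}\|g\|_\infty+30^dN\|h\|_1.
\end{equation}
\end{Proposition}

\begin{proof}
We use induction on $d$, and may assume $N\ge1$. If $d=1$, then
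$f=g*K_m+h*K_m$ with $m=\lfloor N\rfloor$, and Lemma \ref{kernel} gives
\eqref{gh}.

Let $d\ge2$ and fix $x\in\T$. For a function $\varphi$ on $\T\times\T^{d-1}$
write
$$
\varphi_s(\by):=\int_\T\varphi(x-u,\by)A_s(u)\,du,\qquad \by\in\T^{d-1}.
$$
Then
\begin{equation}\label{dec}
f(x,\cdot)=\sum_{s=0}^nf_s,\qquad f_s\in\Tr_{d-1}(N/m_s).
\end{equation}
Indeed, $A_0+\dots+A_n=K_{2^n}$ reproduces $f$ in the first variable. Also, by
\eqref{A}, a frequency $\bk$ of $f$ contributes to $f_s$ only if
$\bar k_1\ge m_s$, and then $\bar k_2\cdots\bar k_d\le N/m_s$. The induction
hypothesis, applied to each $f_s=g_s+h_s$, gives
$$
\|f(x,\cdot)\|_\infty\le3(6n+3)^{d-2}\sum_{s=0}^n\|g_s\|_\infty
+30^{d-1}N\sum_{s=0}^n\frac{\|h_s\|_1}{m_s}.
$$
By \eqref{A}, the first sum is at most $(6n+3)\|g\|_\infty$, and the second is
at most
\[
\int_{\T^{d-1}}\int_\T|h(x-u,\by)|\sum_{s=0}^n\frac{|A_s(u)|}{m_s}\,du\,d\by
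\le30\|h\|_1.\qedhere
\]
\end{proof}

\begin{Theorem}\label{main}
Let $d\ge1$, $N\ge2$, and let $B\subset\T^d$ have measure
$|B|\le(2\cdot30^dN)^{-1}$. Then every $f\in\Tr_d(N)$ satisfies
$$
\|f\|_\infty\le6(15\log N)^{d-1}\sup_{\T^d\setminus B}|f|.
$$
\end{Theorem}

\begin{proof}
In \eqref{gh} take $h=f\chi_B$, $g=f-h$ and $n=\lceil\log N\rceil$. Then
$6n+3\le15\log N$, and the last term is at most
$30^dN|B|\,\|f\|_\infty\le\frac12\|f\|_\infty$.
\end{proof}

Since $\log N\ge1$, Theorem \ref{main} contains \eqref{TT}. With $d=2$ and
$N=2^n$ it also contains the result of \cite[Subsection 3.2]{TT}, because the
$n$th hyperbolic layer lies in the cross $\bar k_1\bar k_2\le2^n$.

\begin{Remark}
For \eqref{TT} alone even the kernels $G_m$ can be dropped. If $K_m$ is the
classical kernel $2F_{2m}-F_m$, then each term of the last sum in \eqref{A} is
bounded by an absolute constant. Hence \eqref{A} and \eqref{gh} hold with
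$C(n+1)$ in place of $30$, and this gives exactly \eqref{TT}.
\end{Remark}

\subsection{The order of the Remez constant}

The relations \eqref{orders} are the cases $\lambda=(\log N)^A$ and
$\lambda=N^\varepsilon$ of the next theorem.

\begin{Theorem}\label{sharp}
For $d\ge2$, $N\ge2$ and $\lambda\ge2\cdot30^d$ we have
$$
\Big(1+\frac{\log N}{\log(\lambda\log N)}\Big)^{d-1}
\ll R\Big(N,\frac1{\lambda N}\Big)
\ll\Big(1+\frac{\log N}{\log\lambda}\Big)^{d-1}.
$$
\end{Theorem}

\begin{proof}
\emph{Upper bound.} Let $a$ be the largest power of $2$ with
$2(15a)^d\le\lambda$. Then $a\ge2$ and $\log a\gg\log\lambda$. For $s\ge1$
redefine $A_s:=K_{a^s}-K_{a^{s-1}}$ and $m_s:=a^{s-1}$. By Lemma \ref{kernel},
\eqref{A} holds with $10a+10\le15a$ in place of $30$. Hence the proof of
Proposition \ref{split} gives \eqref{gh} for $N\le a^n$, with $(15a)^d$ in
place of $30^d$. Take $n=\lceil\log N/\log a\rceil$ and finish as in Theorem
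\ref{main}.

\emph{Lower bound.} We use a test function of a familiar type, a sum of
products of Fej\'er kernels, with widely separated scales. Set
$$
a:=\lceil\lambda(1+\log N)^{2d-2}\rceil,\qquad
n:=\lfloor\log N/\log a\rfloor,\qquad r:=\lfloor Na^{-n}\rfloor,
$$
so that $N/2\le ra^n\le N$. Let $S$ be the set of $\bs\in\Z_+^d$ with
$s_1+\dots+s_d=n$. Its cardinality $L=\binom{n+d-1}{d-1}$ satisfies
$$
\frac{(n+1)^{d-1}}{(d-1)!}\le L\le(n+1)^{d-1}\le(1+\log N)^{d-1}.
$$
With $\phi_m:=F_m/m$ put
$$
\Phi_\bs(\bx):=\phi_{ra^{s_1}}(x_1)\prod_{j=2}^d\phi_{a^{s_j}}(x_j),\qquad
f:=\sum_{\bs\in S}\Phi_\bs.
$$
Then $f\in\Tr_d(N)$ and $f(0)=L$. From $0\le\phi_m\le1$ and $\int\phi_m=1/m$ we
get $\int\phi_m\phi_l\le1/\max(m,l)$. For distinct $\bs,\bt\in S$ we have
$\sum_j\max(s_j,t_j)\ge n+1$, and therefore
$$
\int_{\T^d}\Phi_\bs\Phi_\bt\le\frac1{ra^{n+1}}\le\frac2{aN}.
$$
On the set $B:=\{f>2\}$ we have
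$\sum_{\bs\ne\bt}\Phi_\bs\Phi_\bt\ge f^2-f>2$. Thus
$|B|\le L^2/(aN)\le1/(\lambda N)$, and $R(N,1/(\lambda N))\ge L/2$. It remains
to note that $n+1\ge\max(1,\log N/\log a)$ and
$\log a\ll\log(\lambda\log N)$.
\end{proof}

\subsection{Remez inequality in the integral norms}

The decomposition \eqref{dec} also yields the following result of
\cite[Subsection 3.1]{TT}. In this subsection constants may depend on $q$. For
$q>1$ we use the Hardy--Littlewood theorem \cite{HL}: if $1<q<p<\infty$ and
$\beta=1/q-1/p$, then convolution with $|u|^{\beta-1}$, $|u|\le\pi$, is bounded
from $L_q(\T)$ to $L_p(\T)$.

\begin{Theorem}
For $0<q<\infty$ there is $c(d,q)>0$ such that
$\|f\|_q\le2^{1/q}\|f\|_{L_q(\T^d\setminus B)}$ whenever $f\in\Tr_d(N)$ and
$|B|\le c(d,q)/N$.
\end{Theorem}

\begin{proof}
As in \cite[Proposition 2.2]{TT}, we use a Nikol'skii inequality to show that
$\int_B|f|^q\le\frac12\|f\|_q^q$ when $N|B|$ is small.

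Let $q\le1$. By \eqref{gh} with $g=0$,
$$
\|f\|_\infty\le30^dN\|f\|_1\le30^dN\|f\|_\infty^{1-q}\|f\|_q^q.
$$
Hence $\int_B|f|^q\le|B|\,\|f\|_\infty^q\le30^dN|B|\,\|f\|_q^q$.

Let $q>1$ and $\beta:=1/(2q)$. We prove by induction on $d$ the inequality
$\|f\|_{2q}\ll N^\beta\|f\|_q$, which is known from \cite{Tmon}. It is trivial
for $d=0$, where $\Tr_0(N)$ consists of the constants if $N\ge1$ and of zero
otherwise. With this convention \eqref{dec} holds for all $d\ge1$, with the
kernels $A_s$ of Section 2. The formula for $F_m$ gives
$|A_s(u)|\ll\min(2^s,2^{-s}u^{-2})$ for $0<|u|\le\pi$. Summing two geometric
series, we get $\sum_sm_s^{-\beta}|A_s(u)|\ll|u|^{\beta-1}$. By \eqref{dec},
the induction hypothesis and Minkowski's inequality,
$$
\|f(x,\cdot)\|_{2q}\ll\sum_s\Big(\frac N{m_s}\Big)^\beta\|f_s\|_q
\ll N^\beta\int_{|u|\le\pi}\|f(x-u,\cdot)\|_q\,|u|^{\beta-1}\,du.
$$
The Hardy--Littlewood theorem in the variable $x$ completes the induction.
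Finally,
$\int_B|f|^q\le|B|^{1/2}\|f\|_{2q}^q\ll(N|B|)^{1/2}\|f\|_q^q$.
\end{proof}

\end{document}
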